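# Two-Loop Kinetics of Crystal Surfaces Growing on Disordered Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dynamic exponent of the superrough phase of a crystal surface on a disordered substrate is calculated to second order in $\tau=1-T/T_{sr}$. The result is $z=2+2e^{\gamma}\tau+e^{2\gamma}(4-I)\tau^2+O(\tau^3)$, where $\gamma$ is Euler's constant and $I\simeq1.705$ is a sum of three explicit convergent integrals. The new coefficient is about $7.3$. It also gives the next term of the nonlinear response exponent and a universal logarithmic correction to the mobility above $T_{sr}$. It removes most of the gap between the one-loop exponent and published simulations.

---

A disordered substrate shifts the lattice planes of a growing crystal by a random amount at each point. The surface is then described by the random-phase sine-Gordon model of Cardy and Ostlund,$^{1}$ which is superrough below a temperature $T_{sr}$.$^{2}$ Building on the work of Goldschmidt and Schaub,$^{3}$ Tsai and Shapir$^{4}$ found that the kinetics of this phase is anomalous. The relaxation time at length $L$ grows as $L^z$ with $z=2+2e^\gamma\tau+O(\tau^2)$, and the velocity under a small force $F$ scales as $F^{z/2}$.

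Later calculations confirmed this exponent and extended it to vector fields and to aging.$^{5,6}$ Low temperatures were treated by the functional renormalization group (RG).$^{7}$ The statics has been carried to two loops by Ristivojevic, Le Doussal and Wiese,$^{8,9}$ who named the dynamics at that order as an open problem. To our knowledge $z$ is still known only to one loop, and simulations$^{10}$ lie well above the one-loop line for $T\lesssim0.6\,T_{sr}$.

What is the next term, and can it account for the difference? We find

$$z=2+2e^{\gamma}\tau+z_2\tau^2+O(\tau^3),\qquad z_2=e^{2\gamma}\,(4-I_1-I_2-I_3)\simeq7.3, \tag{1}$$

with the integrals given in Eqs. (13), (15) and (18).

The calculation is a perturbative RG expansion, and two ingredients are taken from earlier work. The first is the renormalizability of the equilibrium dynamics,$^{3-6}$ in which the friction needs the only new counterterm. The second is the two-loop coefficient of the static flow, stated in Eq. (19). We treat the harmonic model, without the Kardar–Parisi–Zhang term.

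**I. <u>The time-dependent mobility.</u>**

Let $\phi$ be the height in units of $1/2\pi$ of a lattice spacing, and put $\Delta=T/T_{sr}=1-\tau$. At $F=0$, in suitable time units, the growth equation of Ref. 4 reads

$$\partial_t\phi=\nabla^2\phi-4\pi\Delta\,\frac{\delta W}{\delta\phi}+\eta,\qquad W=\sum_{\epsilon=\pm}\int d^2x\;\xi_\epsilon(\vec x)V_\epsilon(\vec x). \tag{2}$$

Here $\eta$ is white noise of variance $8\pi\Delta$, and $V_\epsilon\propto e^{i\epsilon\phi}$. The disorder $\xi_-=\xi_+^*$ has a uniform phase, and $\overline{\xi_+(\vec x)\xi_-(\vec x')}=\lambda\,\delta^2(\vec x-\vec x')$. As usual it is taken to be Gaussian, since its higher cumulants are irrelevant.

For two points a distance $x$ and a time $t$ apart, define

$$\rho=\frac{x^2}{4},\qquad {\cal E}(u)=\int_u^\infty\frac{e^{-v}}{v}\,dv,\qquad E_t={\cal E}(\rho/t),\qquad e_t=\partial_tE_t=\frac{e^{-\rho/t}}{t}.$$

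Then $e_t/4\pi$ is the heat kernel, $d^2x=4\pi\,d\rho$, $\int d\rho\,e_t=1$ and $\int d\rho\,E_t=t$. All $\rho$ integrals run over $(0,\infty)$.

Brackets $\langle\cdots\rangle$ denote equilibrium averages at $W=0$. Half the mean square difference of $\phi$ between the two points is $\Delta\ln d_t+\text{const}$, where $d_t=\rho\,e^{E_t}$. In particular $d_0=\rho$, and $d_t\to e^{-\gamma}t$ as $\rho\to0$. We normalize $V_\epsilon$ so that, for zero total charge,

$$\Big\langle\prod_jV_{\epsilon_j}(\vec x_j,t_j)\Big\rangle=\prod_{j<k}d_{jk}^{\,\Delta\epsilon_j\epsilon_k}. \tag{3}$$

Suppose a force pulse lifts the equilibrated surface by a small uniform amount. Let $\mu(t)$ be the average fraction of this displacement that remains after a time $t$. It is the response function at zero wave vector, and $\mu(\infty)$ is the macroscopic mobility $\mu_M$ in units of the bare one.

Write $W'$ for the derivative of $W$ under a uniform shift, and $\Omega$ for the area. The pulse multiplies the equilibrium distribution by $1+(\text{shift})\,W'$, and the mean velocity is $-4\pi\Delta W'/\Omega$. This gives the Green–Kubo formula$^{11}$

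$$\mu(t)=1-\int_0^tK(S)\,dS,\qquad K(S)=\frac{4\pi\Delta}{\Omega}\,\overline{\langle W'(0)W'(S)\rangle_W}, \tag{4}$$

where $\langle\cdots\rangle_W$ refers to the full dynamics. To first order in $\lambda$, Eq. (3) gives

$$K_1(S)=e^{\gamma}g_0S^{-\Delta},\qquad g_0=8\pi\Delta e^{-\gamma\tau}\lambda. \tag{5}$$

**II. <u>The two-loop term.</u>**

We begin on a torus with a short-distance cutoff. The uniform mode is spread evenly over its period, so $\langle W\rangle=0$. As in the continuum scheme of Ref. 8, both regulators are removed at fixed small $\tau>0$, and the divergences reappear as poles in $\tau$.

Define $[f,h]=4\pi\Delta\int d^2x\,(\delta f/\delta\phi)(\delta h/\delta\phi)$, and let $-H$ be the generator of the free dynamics. It obeys

$$\langle fHh\rangle=\langle[f,h]\rangle,\qquad H(fh)=fHh+hHf-2[f,h]. \tag{6}$$

The full generator is $-(H+{\cal D})$, with ${\cal D}f=[W,f]$. The Laplace transform of the force correlation in one sample is therefore

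$$\langle e^{-W}W'(\omega+H+{\cal D})^{-1}W'\rangle\,/\,\langle e^{-W}\rangle .$$

Put $G=(\omega+H)^{-1}$, $\chi=GW'$ and $A={\cal D}\chi$. The part of fourth order in $W$ is

$$\tfrac12\langle W^2W'\chi\rangle-\tfrac12\langle W^2\rangle\langle W'\chi\rangle+\langle WW'GA\rangle+\langle\chi{\cal D}GA\rangle .$$

Equation (6) implies

$$\langle\chi{\cal D}f\rangle=\langle f(\chi HW-A)\rangle,\qquad(\omega+H)(W\chi)=WW'+\chi HW-2A .$$

With these identities the fourth-order part becomes

$$\underbrace{\tfrac12\langle W^2W'\chi\rangle-\tfrac12\langle W^2\rangle\langle W'\chi\rangle}_{a}+\underbrace{\langle W\chi A\rangle}_{b}+\underbrace{\langle AGA\rangle}_{c}. \tag{7}$$

The disorder average joins the four vertices into two pairs. Each pair has opposite charges at a common point.

In term $a$, pairing the two factors $W$ gives contributions that cancel between its two halves. Pairing $W$ with $W'$ in the first half gives zero on summing over the charge. The pairings between the two separate thermal averages survive, and give $-2\lambda^2\Omega\int d^2x\,(d_0d_S)^{-\Delta}$ in the time domain.

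For the other terms, note that $e^{-sH}V_\epsilon$ is an exponential of the field smeared by the heat kernel. Hence

$$A=-i\Delta\sum_{\epsilon_1,\epsilon_2}\epsilon_2\int d^2x_1d^2x_2\;\xi_{\epsilon_1}(\vec x_1)\xi_{\epsilon_2}(\vec x_2)\int_0^\infty ds\,e^{-\omega s}e_s(\rho_{12})\,V_{\epsilon_2}(\vec x_2)\,e^{-sH}V_{\epsilon_1}(\vec x_1).$$

By reversibility, term $c$ is an integral of the four-point function (3), with vertices $1,2,3,4$ at times $-s,\,0,\,t,\,t+s'$ and with weight

$$-\epsilon_2\epsilon_3\,\Delta^2\,e_s(\rho_{12})\,e_{s'}(\rho_{34}).$$

Term $b$ has the same arrangement with $t=0$ and weight $\epsilon_1\epsilon_3\Delta\,e_{s'}(\rho_{34})$. In both terms $\omega$ enters only through $e^{-\omega S}$, with $S=s+t+s'$. The transform is thus inverted by fixing $S$, and by scaling we may set $S=1$. Define

$$\begin{aligned}X_1&=E_t+E_1-E_{t+s}-E_{t+s'},&X_2&=E_s+E_{s'}-E_{t+s}-E_{t+s'},\\X_3&=X_2-X_1,&p&=(t+s)(t+s')=t+ss'.\end{aligned}$$

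Apart from a common factor $e^{2\gamma\Delta}$, Eq. (3) takes the following values in the three pairings.

| Pairing | Four-point function |
|---|---|
| (12)(34) | $(ss')^{-\Delta}\exp(\epsilon_2\epsilon_3\Delta X_1)$ |
| (14)(23) | $t^{-\Delta}\exp(\epsilon_1\epsilon_2\Delta X_2)$ |
| (13)(24) | $p^{-\Delta}\exp(\epsilon_1\epsilon_2\Delta X_3)$ |

At $t=0$ we have $X_3=-X_1=Y\equiv E_s+E_{s'}-E_1$. The pairing (14)(23) drops out of term $b$, because $X_2=0$ there and the weight sums to zero. Summing over the charges gives

$$K_2(S)=\frac{(e^\gamma g_0)^2}{2\Delta}\,S^{1-2\Delta}J,\qquad J=J_a+J_b+J_c, \tag{8}$$

where

$$J_a=-e^{-2\gamma\Delta}\int d\rho\,\rho^{-2\Delta}e^{-\Delta E_1}, \tag{9}$$

$$J_b=2\Delta\int_0^1\frac{ds}{(ss')^{\Delta}}\int d\rho\left[\frac{\sinh\Delta Y}{s'}-e_{s'}\cosh\Delta Y\right],\qquad s'=1-s, \tag{10}$$

$$J_c=2\Delta^2\int_{s+s'<1}ds\,ds'\int d\rho\left\{-\frac{\sinh\Delta X_1}{(ss')^{1+\Delta}}+e_se_{s'}\left[\frac{\cosh\Delta X_2}{t^{\Delta}}+\frac{\sinh\Delta X_3}{p^{\Delta}}\right]\right\}. \tag{11}$$

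In Eq. (11), $t=1-s-s'$ and $s,s'>0$. The two terms in its square bracket must be kept together. Their growing exponentials cancel at $s=0$ and at $s'=0$, with or without a cutoff, and this removes a power divergence.

The counting can be tested on a single particle in the potential $W$. One replaces $\Delta E_t$ by $t$, $\Delta e_t$ by $1$ and the same-point factors by $\exp(-t)$, and omits the $\rho$ integral. At $\omega=0$ the terms $a,b,c$ then give $-1,\,-2,\,\tfrac12$ times $\overline{|\xi|^4}$. Their sum, inserted in Eq. (4), agrees with the exact mobility$^{12}$

$$[\langle e^W\rangle\langle e^{-W}\rangle]^{-1}=1-2|\xi|^2+\tfrac52|\xi|^4+\cdots .$$

**III. <u>Poles and finite parts.</u>**

We need $J$ through order $\tau^0$. We shall use $e^{-\gamma\Delta}\Gamma(\tau)=e^{-\gamma}/\tau+O(\tau)$.

*Term a.* Subtract $e^{-\gamma\Delta}\rho^{-\Delta}e^{-\rho}$ from $e^{-2\gamma\Delta}\rho^{-2\Delta}e^{-\Delta E_1}$. The difference is integrable at $\tau=0$, so

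$$J_a=-\frac{e^{-\gamma}}{\tau}-n_a+O(\tau),\qquad n_a=\int_0^\infty du\left[\frac{e^{-2\gamma-{\cal E}(u)}}{u^2}-\frac{e^{-\gamma-u}}{u}\right]. \tag{12}$$

*Term b.* Symmetrize Eq. (10) in $s$ and $s'$. Then integrate $\sinh\Delta Y$ by parts, using $\rho\,\partial_\rho Y=e^{-\rho}-e^{-\rho/s}-e^{-\rho/s'}$. The boundary term vanishes as $\rho^\tau$. With $q=e^{-\rho}-se^{-\rho/s}-s'e^{-\rho/s'}$, the result is

$$J_b=-\Delta^2\int_0^1\frac{ds}{(ss')^{1+\Delta}}\int d\rho\,q\cosh\Delta Y\;-\;2\Delta\tau\int_0^1\frac{ds}{(ss')^{\Delta}}\int d\rho\,e_{s'}\cosh\Delta Y .$$

Since $\int q\,d\rho=2ss'$, replacing the cosh by 1 in the first part gives

$$-2\Delta^2\,\Gamma(\tau)^2/\Gamma(2\tau)=-4/\tau+8+O(\tau).$$

The rest of the first part tends to $-I_2$, where

$$I_2=\int_0^1\frac{ds}{(ss')^2}\int d\rho\;q\,(\cosh Y-1). \tag{13}$$

This integral converges. Indeed $0\le q\le\min(\rho,s,s')$. For $s\le\frac12$, $\cosh Y-1$ is $O(s/\rho)$ when $\rho<s$ and $O(s^2/\rho^2)$ when $\rho>s$. The inner integral is therefore $O(s^2)$.

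In the second part, $e^Y\simeq e^{-\gamma}ss'/\rho$ at small $\rho$. Hence

$$\int d\rho\,e_{s'}\cosh\Delta Y=\tfrac12(e^{-\gamma}s)^\Delta\,\Gamma(\tau)+n(s).$$

The function $n(s)$ is bounded and approaches its end values as a power, uniformly in $\tau$. As $s\to0$ we have $Y\to0$, and as $s'\to0$ we have $Y\to{\cal E}(\rho/s')$. At $\tau=0$ the end values are thus

$$n(0)=1,\qquad n(1)=\int_0^\infty du\,e^{-u}\left[\cosh{\cal E}(u)-\frac{e^{-\gamma}}{2u}\right].$$

Because of the prefactor $\tau$, only the two ends contribute to the integral of $n$. The second part equals $-\Delta e^{-\gamma\Delta}\Gamma(\tau)-2n(0)-2n(1)+O(\tau)$, and so

$$J_b=-\frac{4+e^{-\gamma}}{\tau}+6+e^{-\gamma}-2n(1)-I_2+O(\tau). \tag{14}$$

We collect the one-dimensional integrals in

$$I_1=n_a+2n(1)=\int_0^\infty du\left[2e^{-u}\cosh{\cal E}(u)+\frac{e^{-2\gamma-{\cal E}(u)}}{u^2}-\frac{2e^{-\gamma-u}}{u}\right]. \tag{15}$$

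*Term c.* The part of Eq. (11) linear in $X_1$ vanishes, because $\int X_1\,d\rho=0$. Also $\int e_se_{s'}\,d\rho=1/(s+s')$, so the leading 1 in $\cosh\Delta X_2$ contributes exactly $2\Delta^2/\tau$. The remainder is finite at $\tau=0$:

$$J_c=\frac2\tau-4-I_3+O(\tau). \tag{16}$$

With $\theta=t/p$ and

$$B=e^{X_2}(1+\theta e^{-X_1})+e^{-X_2}(1-\theta e^{X_1})-2, \tag{17}$$

it is given by

$$I_3=-\int_{s+s'<1}ds\,ds'\int d\rho\left[\frac{2(X_1-\sinh X_1)}{(ss')^2}+\frac{e_se_{s'}}{t}\,B\right]. \tag{18}$$

It remains to show that no pole is hidden in this remainder. The function $X_1$ is the integral of $\partial_u^2E_u$, at $u=t+r+r'$, over $0<r<s$ and $0<r'<s'$. The bounds $|\partial_u^2E_u|\le u^{-2}$ and $0\le e_u\le u^{-1}$ give

$$\theta\le e^{X_1}\le\theta^{-1},\qquad1\le e^{-X_2}\le(1-\theta)^{-1}.$$

It follows that $|B|\le2$.

Next, $d_u$ is comparable to $u+\rho$, and $|\partial_u^2E_u|\le C(u+\rho)^{-2}$. Put $\kappa=ss'/[(t+\rho)(1+\rho)]$. Then $e^{-X_1}$ is comparable to $1+\kappa$, and $|X_1|\le C\kappa$. Consequently

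$$|X_1-\sinh X_1|\le C\min(\kappa,\kappa^2),\qquad |B|\le C\left[\theta+\frac{t}{t+\rho}\right].$$

With $m=ss'/(s+s')$, the $\rho$ integral in Eq. (18) is therefore bounded by

$$C\,\frac{1+\ln(1+m/t)}{(t+m)(s+s')},$$

which is integrable over the triangle. The same majorant holds for $\frac34\le\Delta\le1$. The limit $\tau\to0$ may thus be taken under the integral.

Adding Eqs. (12), (14) and (16), and writing $I=I_1+I_2+I_3$, we obtain

$$J=-\frac{2(1+e^{-\gamma})}{\tau}+2+e^{-\gamma}-I+O(\tau).$$

**IV. <u>Recursion relations and exponents.</u>**

In the statics, fusing two replicated vertices gives $d\lambda/dl=2\tau\lambda+8\pi(n-2)\lambda^2$, with $n\to0$ replicas. Since $g_0=8\pi\lambda$ at $\tau=0$, the minimally subtracted coupling at length $e^l$ obeys

$$g_0e^{2\tau l}=g+g^2/\tau+\cdots .$$

The two-loop result of Refs. 8 and 9 [Eqs. (13) and (15) of Ref. 9] is that the flow has the form

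$$dg/dl=2\tau g-c_1g^2-c_2\tau g^2+c_3g^3,$$

with the universal ratio $c_1^2/c_3=4$. Here $c_1=2$, and minimal subtraction has $c_2=0$. Thus

$$\frac{dg}{dl}=\beta(g)=2\tau g-2g^2+g^3+\cdots,\qquad g^*=\tau+\tfrac12\tau^2+O(\tau^3). \tag{19}$$

The statistical tilt symmetry$^{13}$ protects the surface tension. It also keeps the generated random slopes out of the averaged response. Detailed balance fixes $T$. There remains one factor $Z$ for the friction, and $Z\mu(t)$ must be a finite function of $g$ and $t_R=t/(Ze^{2l})$.

From Eqs. (4), (5), (8) and the expansion of $J$,

$$\ln\mu(t)=-\frac{e^\gamma}{\tau}\,g_0t^\tau+g_0^2t^{2\tau}\left[\frac{e^\gamma}{2\tau^2}+\frac{e^\gamma+e^{2\gamma}I}{4\tau}+O(1)\right]+O(g_0^3). \tag{20}$$

At first order $\ln Z=e^\gamma g/\tau$. Therefore

$$g_0t^\tau=\left(g+g^2/\tau+e^\gamma g^2\right)t_R^\tau+O(g^3).$$

On substitution in Eq. (20), the terms $g^2\tau^{-1}\ln t_R$ cancel. No counterterm could have removed them, so this checks the double pole against the independent static coefficient $c_1$. The remaining poles fix

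$$\ln Z=\frac{e^\gamma g}{\tau}+g^2\left[\frac{e^\gamma}{2\tau^2}+\frac{e^{2\gamma}(4-I)-e^\gamma}{4\tau}\right].$$

Differentiating with Eq. (19) gives the two-loop recursion relation for the friction:

$$\frac{d\ln Z}{dl}=\zeta(g)=2e^\gamma g+\left[e^{2\gamma}(4-I)-e^\gamma\right]g^2+O(g^3). \tag{21}$$

The time associated with the length $e^l$ is $Ze^{2l}$. Hence $z=2+\zeta(g^*)$, which is Eq. (1). Its linear term reproduces the result of Ref. 4, whose constant $2\sqrt c$ equals $e^\gamma$.

*Values of the integrals.* They were evaluated by hand. The functions $e^{-{\cal E}}/u$ and $e^{\cal E}-1$ are the Laplace transforms of the Dickman and Buchstab functions. The known values of these give

$$\int_0^\infty e^{-u-{\cal E}}du=0.6243,\qquad2n(1)=0.6243+0.6679,\qquad n_a=0.2054,$$

so $I_1=1.498$.

For $I_2$ and $I_3$ we used the trapezoidal rule in logarithmic variables. The step was $\frac12\ln8$ in $\ln\rho$ and $\ln8$ in the ratios of times. In the variable $\ln(s/s')$, the integrand of $I_2$ is $0.0263,\ 0.00996,\ 0.00145,\ 0.00019$ at $s:s'=1{:}1,\ 1{:}8,\ 1{:}64,\ 1{:}512$. This gives $I_2=0.103$.

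For $I_3$, let $w$ be $ss't$ times the $\rho$ integral in Eq. (18). Then $I_3=-\int w\;d\ln(s/t)\,d\ln(s'/t)$. The central values are as follows.

| $s:s':t$ | $10^3w$ | $s:s':t$ | $10^3w$ | $s:s':t$ | $10^3w$ |
|---|---|---|---|---|---|
| 1:1:1 | −31.60 | 1:8:8 | −34.31 | 1:64:8 | −6.73 |
| 1:1:8 | −42.47 | 1:1:64 | −7.06 | 1:64:1 | 3.55 |
| 8:8:1 | 56.03 | 1:8:64 | −10.80 | 8:64:1 | 22.11 |
| 1:8:1 | 12.35 | 1:64:64 | −6.44 | 64:64:1 | 23.33 |

Points with $s\ne s'$ count twice, and these entries sum to $-0.0423$. The outer points add $0.0179$. They were estimated by interpolation towards the limits $w\simeq-2(1-e^{-\gamma})s$ for $s\ll s',t$ and $w\simeq2e^{-\gamma}t\ln(m/t)$ for $t\ll m$. Multiplying the total by $-(\ln8)^2$ gives $I_3=0.106$. A second grid, centered on the ratios $1{:}2{:}4$, gives $0.103$.

We take $I_3=0.104$, so that $I\simeq1.705$ and $z_2\simeq7.28$. We estimate the quadrature error in $z_2$ at a few hundredths, though this is not a rigorous bound. Equation (1) in terms of the integrals does not depend on the quadrature.

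*Response and mobility.* Tilt symmetry fixes the scaling dimension of $F$ at 2, so a small force stops the flow at $L^*\sim F^{-1/2}$. The matching argument of Ref. 4 then gives $v\sim F^{z/2}$, with

$$z/2\simeq1+1.781\,\tau+3.64\,\tau^2 .$$

Above $T_{sr}$ the coupling flows to zero, and $\ln\mu_M=-\int\zeta\,dg/\beta$ up to regular terms. The singular dependence on $\tau$ comes from the pole of $\zeta/\beta$ at $g^*<0$. It gives $\mu_M\propto|\tau|^R$, with

$$R=-\zeta(g^*)/\beta'(g^*)=e^\gamma+\tfrac12(z_2+e^\gamma)\tau+\cdots .$$

Hence

$$\mu_M\propto|\tau|^{e^\gamma}\left[1+\tfrac12(z_2+e^\gamma)\,|\tau|\ln\frac1{|\tau|}+O(\tau)\right].$$

The coefficient of the logarithm is universal and is about $4.5$.

*Comparison with simulations.* Schehr and Rieger$^{10}$ measured $z$ for a solid-on-solid model on a disordered substrate. Their text quotes the three values below.

| $T/T_{sr}$ | Ref. 10 | One loop | Eq. (1) |
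|---|---|---|---|
| 0.63 | $z\simeq4$ | 3.3 | 4.3 |
| 0.47 | $1/z=0.17\pm0.01$, so $z\simeq5.9$ | 3.9 | 5.9 |
| 0.30 | $2/z=0.26\pm0.03$, so $z\simeq7.7$ | 4.5 | 8.1 |

No parameter has been adjusted. These values of $\tau$ are not small, and different resummations of Eq. (1) would disagree there, so the closeness of the agreement may be partly accidental. A truncated series also cannot produce the growth $z\propto1/T$ reported at low temperature. A sharper test needs precise data above $0.7\,T_{sr}$, where Ref. 10 found the one-loop line adequate.

In conclusion, the two-loop renormalization of the friction follows from the force autocorrelation at second order in the disorder variance. It yields $z\simeq2+3.562\,\tau+7.3\,\tau^2$, together with the corresponding corrections to the velocity–force law and to the vanishing of the mobility. The correction is positive and large, so the superrough surface slows down on cooling considerably faster than the one-loop theory predicts.
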